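\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{tcolorbox}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Bool}{\mathbf 2}
\newcommand{\btt}{\mathsf{tt}}
\newcommand{\bff}{\mathsf{ff}}
\newcommand{\Brw}{\mathsf{Brw}}
\newcommand{\Cnf}{\mathsf{Cnf}}
\newcommand{\CtoB}{\mathsf{CtoB}}
\newcommand{\Z}{\mathsf Z}
\newcommand{\D}{\mathsf D}
\newcommand{\node}{\mathsf{node}}
\newcommand{\blim}{\mathsf{limit}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\LPO}{\ensuremath{\mathsf{LPO}}}
\newcommand{\WLPO}{\ensuremath{\mathsf{WLPO}}}
\newcommand{\MP}{\ensuremath{\mathsf{MP}}}
\newcommand{\defeq}{\vcentcolon\equiv}
\renewcommand{\iff}{\leftrightarrow}
\newcommand{\ssup}[1]{\langle #1\rangle}
\newcommand{\jmp}[2]{[#1\rightsquigarrow_s #2]}
\newcommand{\dn}{{\Downarrow}}
\newtcolorbox{summary}{colback=white,boxrule=.8pt,title={\textit{\textbf{Summary of results}}}}

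\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Exact Strength of Comparing Constructive Ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kraus, Nordvall Forsberg and Xu proved that a type of ordinals with successors, limits and decidable equality yields the weak limited principle of omniscience (\WLPO). We determine the exact form of this obstruction in homotopy type theory. A well-founded type of this kind exists if and only if the full principle \LPO{} holds. If well-foundedness is dropped, one exists if and only if \WLPO{} holds.

For Brouwer trees, \LPO{} already follows if equality is stable under double negation at any single ordinal $a\geq\omega^2$. We characterise all Brouwer trees at which equality is decidable, all those with which binary joins exist, and, assuming countable choice, all those at which equality is stable.

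Finally, we prove the conjecture of de Jong, Kraus, Mohammadzadeh and Nordvall Forsberg that $\alpha$-decidability implies $\beta$-decidability for Cantor normal forms $\alpha\leq\beta$. The proof needs no choice and allows $\beta$ to be any Brouwer tree above $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

Two things that one wants to do with ordinals are to compare them and to take limits of them. Constructively, these wishes conflict. The no-go theorem of Kraus, Nordvall Forsberg and Xu \cite[Thm~17]{KNX} says that any notion of ordinals with zero, successors, limits of increasing sequences and decidable equality implies \WLPO. For their type $\Brw$ of Brouwer trees, decidable equality is equivalent to the stronger principle \LPO{} \cite[Thm~48]{KNX}. This leaves room for a better implementation which needs only \WLPO. It also leaves room for Brouwer trees to have $\neg\neg$-stable equality under Markov's principle (\MP), which is the lower bound given in \cite[Thm~51]{KNX}.

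\subsection{Three Questions About Comparison}

\emph{Can another implementation do better than Brouwer trees?} Not if it is well-founded. We show that well-foundedness turns stable equality into \MP, and hence decidable equality into \LPO. On the other hand, \WLPO{} suffices to construct a trichotomous order with zero, successors and limits. Both bounds are thus exact (Theorem~\ref{thm:main}), and the gap between them is accounted for by transfinite induction.

\emph{At which Brouwer trees does comparison become difficult?} Table~\ref{table} gives the answer for the familiar ranges. The threshold at which stability reaches \LPO{} is $\omega^2$. Constructively, the rows of the table do not exhaust $\Brw$, and Theorems~\ref{thm:isolated}, \ref{thm:joins} and~\ref{thm:stable-all} treat an arbitrary Brouwer tree.

\begin{table}[ht]
\begin{tabular}{|l||c|c|c|}
\hline
For all $x:\Brw$ & $x=a$ decidable & $x=a$ stable & $x\sqcup a$ exists\\
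\hline\hline
$a<\omega$ & provable & provable & provable\\
$a=\omega$ & \WLPO & provable & provable\\
$\omega<a<\omega\cdot2$ & \WLPO & provable & $\LPO^{*}$\\
$a=\omega\cdot2+n$ & \LPO & $\MP^{*}$ & $\LPO^{*}$\\
$a=\omega\cdot k+n$, $k\geq3$ & \LPO & $\MP^{*\dagger}$ & $\LPO^{*}$\\
$a\geq\omega^2$ & $\LPO^{*}$ & $\LPO^{*}$ & $\LPO^{*}$\\
\hline
\end{tabular}
\medskip
\caption{Each principle is equivalent to the property in question. Entries without $*$ are from \cite{KNX}. The entry marked $\dagger$ assumes countable choice.}
\label{table}
\end{table}

\emph{Is comparison with a larger ordinal always at least as difficult, instance by instance?} De Jong, Kraus, Mohammadzadeh and Nordvall Forsberg \cite{JKMN} call a proposition \emph{$\alpha$-decidable} if there exists $x:\Brw$ such that it is equivalent to $\alpha\leq x$. They conjecture that this notion is monotone in $\alpha$ for Cantor normal forms below $\varepsilon_0$ \cite[Conj~11]{JKMN}. We prove a more general statement (Theorem~\ref{thm:upward}). We also show that monotonicity for all Brouwer trees, about which they ask as well, is equivalent to \LPO{} in the presence of \MP.

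The last two questions are connected by one construction. Among Brouwer trees that are not successors, every sequence of the form $(y_n+\omega\cdot n)_n$ has a greatest lower bound (Lemma~\ref{lem:staggered}).

\subsection{Related Work}

The abstract framework, the type $\Brw$ and the use of jumping sequences are taken from \cite{KNX}. That paper places the existence of joins with $\omega+1$ between \WLPO{} and \LPO{} \cite[Thm~55]{KNX}, and Theorem~\ref{thm:joins} closes this gap. The steps from $\omega\cdot k$ to $\omega\cdot(k+1)$ and from $\omega^k$ to $\omega^{k+1}$ of the monotonicity conjecture are proved in \cite[Props~9 and~10]{JKMN}. From the same paper we take the idea of working with non-successors, where binary minima and maxima are available.

Coquand, Lombardi and Neuwirth \cite[\S3.6]{CLN} exhibit, for their own notion of ordinals, a classically valid inequality which implies \LPO. Our lower bounds for stability exploit the same phenomenon. The functions constructed in Section~\ref{sec:reductions} are reminiscent of the classical coding of hyperarithmetical statements by pairs of well-orders \cite{AK}, although no result of that theory is used. For models separating the logical principles, see Hendtlass and Lubarsky \cite{HL}.

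\section{Preliminaries}

\subsection{Setting and Constructive Taboos}

As in \cite{KNX}, the foundation is homotopy type theory with quotient inductive-inductive types. Existence and disjunction are propositionally truncated. Countable choice is used only where it is stated. The proofs below have not been machine-checked.

A proposition $P$ is \emph{decidable} if $P$ or $\neg P$ holds, and \emph{stable} if $\neg\neg P\to P$. For $s:\N\to\Bool$, write $E(s)\defeq\exists n.\,s_n=\btt$. The principles \LPO, \WLPO{} and \MP{} state respectively that, for all $s$, the proposition $E(s)$ is decidable, $\neg E(s)$ is decidable, and $E(s)$ is stable. We have $\LPO\iff\WLPO\times\MP$.

We say that $s$ \emph{fires at} $i$ if $i$ is least with $s_i=\btt$, and that it \emph{fires before} $k$ if it fires at some $i<k$. Both properties are decidable. When proving a stable proposition, we may distinguish the cases $E(s)$ and $\neg E(s)$.

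An element $a$ of a set is \emph{isolated} if $x=a$ is decidable for all $x$, and \emph{stable} if $x=a$ is stable for all $x$.

\subsection{Brouwer Trees}

The set $\Brw$ is generated by zero, successor, and limits of strictly increasing sequences, simultaneously with its order $\leq$. Limits of mutually cofinal sequences are identified, and $x<y$ means $x+1\leq y$. We use the following facts from \cite[\S6]{KNX}.
\begin{enumerate}[({B}1)]
\item The relation $\leq$ is a partial order with least element $0$, and $\blim\,f$ is the supremum of $f$. The relation $<$ is well-founded and contained in $\leq$. Each of $x<y\leq z$ and $x\leq y<z$ implies $x<z$.
\item Every element is exactly one of zero, a successor, or a limit. We have $x\leq y\iff x+1\leq y+1$.
\item If $x<\blim\,f$, then $\exists n.\,x<f_n$, and $x+1<\blim\,f$.
\item If $\blim\,f\leq x+1$, then $\blim\,f\leq x$.
\item Addition, multiplication and exponentiation satisfy the usual recursive equations. Addition and multiplication are associative and weakly monotone in both arguments, and $x\cdot(y+z)=x\cdot y+x\cdot z$.
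\item Finite elements are isolated. The element $\omega$ is stable, and it is isolated if and only if \WLPO{} holds. Every element has a join with each $a\leq\omega$. Under \LPO, the relations $=$, $<$ and $\leq$ are decidable and $<$ is trichotomous \cite[Thms~46, 48, 49, 51, 53, 54]{KNX}.
\end{enumerate}

\section{The No-Go Theorem in the Abstract Framework}\label{sec:abstract}

Following \cite[\S4]{KNX}, consider a set $A$ with proposition-valued relations $<$ and $\leq$ such that:
\begin{enumerate}[({A}1)]
\item $<$ is transitive and irreflexive;
\item $\leq$ is a partial order;
\item $x<y$ implies $x\leq y$, and $x<y\leq z$ implies $x<z$.
\end{enumerate}
We call $(A,<,\leq)$ a \emph{limit structure} if it also has a least element $0$, a function $S$ with $x<y\iff Sx\leq y$, and a supremum $\lim_k f_k$ for each strictly increasing sequence $f$. We assume neither that $S$ is monotone nor that $x\leq y<z$ implies $x<z$.

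The structure is \emph{well-founded} if every element is accessible for $<$, so that transfinite induction is available. It has \emph{cofinal limits} if $x<\lim_k f_k$ implies $\exists k.\,x<f_k$. In this terminology, \cite[Thm~17]{KNX} says that a limit structure with decidable equality yields \WLPO.

\begin{summary}
A limit structure with decidable equality exists exactly when \WLPO{} holds, and a well-founded one exists exactly when \LPO{} holds. If limits are cofinal, stable equality is enough to derive \LPO.
\begin{flushright}\small Precise statement: Thm~\ref{thm:main}.\end{flushright}
\end{summary}

\subsection{Lower Bounds}

Fix a limit structure. Put $x^+\defeq\lim_k S^kx$, so that $S^kx<x^+$ for all $k$. Define $W_0\defeq0$, $W_{n+1}\defeq W_n^+$ and $\omega^2\defeq\lim_n W_n$. For a weakly increasing $m:\N\to\N$, let
\[
L(m)\defeq\lim_k S^k(W_{m(k)}).
\]
The sequence on the right is strictly increasing. This is clear at a step with $m(k)=m(k+1)$, and at any other step we have
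\[
S^kW_{m(k)}<W_{m(k)+1}\leq W_{m(k+1)}\leq S^{k+1}W_{m(k+1)}.
\]
Increasing sequences with a common tail have the same upper bounds. Therefore
\begin{equation}\label{eq:eventual}
L(m)=W_{n+1}\quad\text{if $m$ is eventually equal to $n$.}
\end{equation}

The next proof uses an ordinal as a termination measure for unbounded search. Stability is only assumed for equality, so we express the decrease of the measure by an equation.

\begin{theorem}\label{thm:wf-mp}
If a well-founded limit structure has stable equality, then \MP{} holds.
\end{theorem}
\begin{proof}
For a binary sequence $s$, let $m_s(k)$ be $i$ if $s$ fires at $i<k$, and $k$ if it does not fire before $k$. Put $X(s)\defeq L(m_s)$. By \eqref{eq:eventual}, $X(s)=W_{i+1}$ if $s$ fires at $i$. We prove
\[
P(a)\defeq\forall s.\;X(s)=a\to\neg\neg E(s)\to E(s)
\]
by transfinite induction on $a$.

Let $X(s)=a$ and $\neg\neg E(s)$. If $s_0=\btt$, we are done. Otherwise, let $s'_n\defeq s_{n+1}$, and note that $\neg\neg E(s')$. If $s'$ fires at $i$, then $s$ fires at $i+1$, and $X(s')^+=W_{i+2}=X(s)$. Hence $\neg\neg(X(s')^+=X(s))$, and stability gives $X(s')^+=a$. In particular, $X(s')<a$. The induction hypothesis yields $E(s')$, and thus $E(s)$.
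\end{proof}

\begin{theorem}\label{thm:cofinal}
If a limit structure has cofinal limits and its element $\omega^2$ is stable, then \LPO{} holds.
\end{theorem}
\begin{proof}
Given $s$, let $m(k)$ be $i$ if $s$ fires at $i<k$, and $0$ if it does not fire before $k$. Then $w\defeq L(m)$ equals $W_{i+1}$ if $s$ fires at $i$, and $W_1$ if $\neg E(s)$. In both cases, the sequence $w,w^+,w^{++},\ldots$ has limit $\omega^2$. By stability, it has this limit unconditionally. Hence $w<\omega^2$, and there exists $N$ with $w<W_N$.

If $s$ fires at $i$, we get $W_{i+1}<W_N$, which forces $i+1<N$. Inspecting the first $N$ entries of $s$ therefore decides $E(s)$.
\end{proof}

\subsection{A Decidable Limit Structure From \texorpdfstring{\WLPO}{WLPO}}

To see that well-foundedness matters, we order countably branching trees by a doubly negated form of simulation. Taking a quotient afterwards would require choice in order to lift sequences. We avoid this with a quotient inductive-inductive type, in the manner of the surreal numbers in \cite[\S11.6]{HoTT}.

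\begin{definition}
The set $\D$ and the proposition-valued relation $\leq$ are generated simultaneously by points $0:\D$ and $\node\,f:\D$ for arbitrary $f:\N\to\D$, and by the following rules.
\begin{enumerate}[(a)]
\item $0\leq y$.
\item Let $r:\N\to\N\to\Bool$ satisfy $\forall i.\,\neg\neg E(r_i)$. If $f_i\leq g_j$ whenever $r_{ij}=\btt$, then $\node\,f\leq\node\,g$.
\item If $x\leq y$ and $y\leq x$, then $x=y$.
\end{enumerate}
\end{definition}

The double negation concerns only the parameter $r$, so the definition is strictly positive.

\begin{theorem}\label{thm:wlpo-model}
Under \WLPO, the set $\D$ carries a trichotomous limit structure with decidable equality.
\end{theorem}
\begin{proof}
Let $U$ be the set of decidable predicates on $\D$ that are upward closed for $\leq$, ordered by inclusion. For $u:U$, define $u':U$ by the eliminator of $\D$:
\[
u'(0)\defeq\text{false},\qquad u'(\node\,g)\defeq\neg\neg\exists j.\,u(g_j).
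\]
The second clause is decidable by \WLPO. Simultaneously, we must show that $x\leq y$ and $u'(x)$ imply $u'(y)$. For (a), this is vacuous. For (b), the goal is stable, so we may take $i$ with $u(f_i)$ and then $j$ with $r_{ij}=\btt$. Since $u$ is upward closed, $u(g_j)$ follows. Rule (c) is respected because we have both implications. Case distinction shows that $u\subseteq v$ implies $u'\subseteq v'$.

Next, define $c:\D\to U$ by
\[
c(0)(y)\defeq\text{true},\qquad c(\node\,f)(y)\defeq\forall i.\,c(f_i)'(y).
\]
These predicates are upward closed, and decidable by \WLPO. Simultaneously, we show that $x\leq y$ implies $c(y)\subseteq c(x)$, which again takes care of (c). Case (a) is trivial. For (b), assume $\forall j.\,c(g_j)'(z)$ and fix $i$. The goal $c(f_i)'(z)$ is stable, so we may take $j$ with $r_{ij}=\btt$. The induction hypothesis $c(g_j)\subseteq c(f_i)$ then gives the goal.

We claim that $c(x)(y)\iff x\leq y$. Induction on $x$ gives $c(x)(x)$, so the direction from right to left follows by upward closure. For the other direction, use induction on $x$. The case $0$ is (a). If $c(\node\,f)(y)$, then $y$ is of the form $\node\,g$, and (b) applies with $r_{ij}$ the truth value of $c(f_i)(g_j)$.

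Consequently, $\leq$ is a decidable partial order, and equality is decidable. Define $x<y\defeq c(x)'(y)$. Then $x<y\leq z$ implies $x<z$, nothing is strictly below $0$, and
\begin{equation}\label{eq:D}
x<\node\,g\iff\neg\forall j.\,\neg(x\leq g_j),
\qquad
\node\,f\leq y\iff\forall i.\,f_i<y.
\end{equation}

We show $x<y\to x\leq y$ by induction on $x$. Only $x=\node\,f$ and $y=\node\,g$ need an argument. As the goal is stable, we may assume $x\leq g_j$. For each $i$, we get $f_i<g_j$, hence $f_i\leq g_j$, hence $f_i<y$. Thus $x\leq y$.

A further induction on $x$ shows that, for all $y$,
\[
y<x\iff\neg(x\leq y)\qquad\text{and}\qquad x<y\iff\neg(y\leq x).
\]
Indeed, the first equivalence is trivial for $x=0$. For $x=\node\,f$, it follows from \eqref{eq:D} and the second equivalence for the $f_i$. The second is trivial for $y=0$. For $y=\node\,g$, it follows from \eqref{eq:D} and the first equivalence for $x$ and the $g_j$.

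This establishes (A1)--(A3) and trichotomy. By \eqref{eq:D}, $\node(\lambda i.\,x)$ is the successor of $x$. If $f$ is strictly increasing, then $\forall i.\,f_i<y$ is equivalent to $\forall i.\,f_i\leq y$, so $\node\,f$ is its supremum.
\end{proof}

\begin{theorem}[exact no-go theorem]\label{thm:main}
A limit structure with decidable equality exists if and only if \WLPO{} holds. Moreover, the following are equivalent:
\begin{enumerate}[(i)]
\item \LPO;
\item there exists a well-founded limit structure with decidable equality;
\item there exists a limit structure with cofinal limits and stable equality;
\item $\Brw$ has stable equality.
\end{enumerate}
\end{theorem}
\begin{proof}
The first statement combines \cite[Thm~17]{KNX} with Theorem~\ref{thm:wlpo-model}. For the second, $\Brw$ is a well-founded limit structure with cofinal limits. Thus (iv) implies (iii), and (i) implies (ii) and (iv) by (B6). Theorem~\ref{thm:cofinal} shows that (iii) implies (i). Finally, (ii) gives \WLPO{} by the first statement and \MP{} by Theorem~\ref{thm:wf-mp}, hence \LPO.
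\end{proof}

\section{Brouwer Trees}\label{sec:brw}

We now fix one of the two ordinals being compared. Knowing the situation at $\omega^2$ does not immediately tell us about a larger $a$, because subtraction in $\Brw$ is itself equivalent to \LPO{} \cite[Thm~45]{KNX}. We first develop operations that can take its place.

\subsection{Non-Successors}

Let $\Z$ be the subtype of $\Brw$ consisting of zero and the limits. Every $a:\Brw$ can be written as $\dn a+n$ with $\dn a:\Z$ and $n:\N$ \cite[Lem~3]{JKMN}, and this decomposition is unique by (B2). By (B4), we have $x\leq a\iff x\leq\dn a$ for $x:\Z$. In particular, $\dn$ is monotone.

For a \emph{weakly} increasing sequence $(x_k)$ in $\Z$, define
\[
\ssup{x_k}\defeq\blim(\lambda k.\,x_k+k).
\]
A constant sequence gives $x^+\defeq x+\omega$, and the $n$-th iterate of this operation is $x\mapsto x+\omega\cdot n$.

\begin{lemma}\label{lem:Z}
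With all variables ranging over $\Z$, we have:
\begin{enumerate}[(i)]
\item $\ssup{x_k}\leq z\iff\forall k.\,x_k<z$;
\item $z<\ssup{x_k}\iff\exists k.\,z\leq x_k$;
\item either $x=0$, or there exists a sequence with $x=\ssup{x_k}$;
\item $x\leq y\iff\forall z.\,(z<x\to z<y)$;
\item $x^+\leq y\iff x<y$, and $x^+\leq y^+\iff x<y^+\iff x\leq y$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $x_k<x_{k+1}+k+1$, so each term is strictly below $\ssup{x_k}$. This gives one direction of each of (i) and (ii). If all $x_k$ are strictly below $z$, then $z$ is a limit, and $x_k+k<z$ by (B3). If $z<\ssup{x_k}$, then $z<x_k+k$ for some $k$, and $z\leq x_k$ by (B4).

For (iii), we show $\blim\,f=\ssup{\dn f_k}$. The inequality $\geq$ follows from (i). Conversely, $f_k$ is a finite successor of $\dn f_k$, so it lies below the right-hand side by (B3). Statement (iv) follows from (i) and (iii), and (v) from (i) and (ii) for constant sequences.
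\end{proof}

We use these rules freely. Note that a non-zero element of $\Z$ is at least $\omega$. We will also need that, for $x:\Z$ and $k:\N$,
\begin{equation}\label{eq:negative}
x\leq\omega\cdot k\;\iff\;\neg(\omega\cdot k<x).
\end{equation}
For $k=0$, this follows from (iii). For the step, $x\leq\omega\cdot(k+1)$ says that every $z<x$ in $\Z$ satisfies $z\leq\omega\cdot k$. By induction, this says that no such $z$ satisfies $\omega\cdot(k+1)\leq z$, that is, $\neg(\omega\cdot(k+1)<x)$.

The jumping sequences of \cite{KNX} take the following form. Given a binary sequence $s$ and weakly increasing sequences in $\Z$ with $x_k\leq y_k$, let $\jmp{x_k}{y_k}$ be $\ssup{v_k}$, where $v_k$ is $y_k$ if $s$ fires before $k$, and $x_k$ otherwise. It equals $\ssup{y_k}$ if $E(s)$, and $\ssup{x_k}$ if $\neg E(s)$. By (ii), for $z:\Z$,
\begin{equation}\label{eq:jump}
z<\jmp{x_k}{y_k}\quad\text{implies}\quad z<\ssup{x_k}\ \text{ or }\ E(s).
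\end{equation}
A single ordinal in either position denotes a constant sequence.

Suppose that $\omega<\lambda=\ssup{\lambda_k}$, and put $\lambda[s]\defeq\jmp{0}{\lambda_k}$. Then \eqref{eq:jump} with $z=\omega$ gives
\begin{equation}\label{eq:test}
E(s)\;\iff\;\lambda[s]=\lambda\;\iff\;\omega<\lambda[s].
\end{equation}
This element depends on the sequence $(\lambda_k)$, which we may pick whenever the goal is a proposition.

\subsection{Meets and Joins}

The elements constructed in this subsection are determined by universal properties. Their existence is thus a proposition even without truncation, and we can form sequences of them without choice.

The first lemma is included for completeness. Its operations correspond to $\mathsf{limMin}$ and $\mathsf{limMax}$ in \cite{JKMN}, and its last assertion is Axiom~11 of \cite{CLN}.

\begin{lemma}\label{lem:lattice}
The poset $\Z$ has binary meets $x\wedge y$ and binary joins $x\vee y$. If $y<x\vee y$, then $y<x$.
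\end{lemma}
\begin{proof}
We construct both operations by transfinite induction on $x$. They are trivial if an argument is $0$. Otherwise, write $x=\ssup{x_k}$ and $y=\ssup{y_k}$.

The element $\ssup{x_k\wedge y_k}$ is a lower bound. If $z$ is another one and $z'<z$, then $z'\leq x_k$ and $z'\leq y_k$ for a common $k$, so $z'<\ssup{x_k\wedge y_k}$. By Lemma~\ref{lem:Z}(iv), we have found the meet. Similarly, $\ssup{x_k\vee y_k}$ is an upper bound. Any upper bound has the form $\ssup{z_l}$, and for each $k$ there is an $l$ with $x_k\vee y_k\leq z_l$. So we have found the join.

The last assertion is proved by transfinite induction on $y$, and is again trivial if an argument is $0$. Otherwise, $y\leq x_k\vee y_k$ for some $k$. Then $y_k<x_k\vee y_k$, so $y_k<x_k$ by induction. Hence $y\leq x_k\vee y_k=x_k<x$.
\end{proof}

We reserve the notation $x\sqcup y$ for joins in $\Brw$, which must also lie below all upper bounds that are successors.

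The next lemma is our main tool. The $n$-th ordinal of a sequence is consulted only after $n$ levels of recursion, so that each level needs just one binary meet.

\begin{lemma}[staggered meets]\label{lem:staggered}
For every sequence $y:\N\to\Z$, there is $M(y):\Z$ such that, for all $z:\Z$,
\[
z\leq M(y)\;\iff\;\forall n.\;z\leq y_n+\omega\cdot n.
\]
\end{lemma}
\begin{proof}
We use transfinite induction on $y_0$, for all sequences at once. If $y_0=0$, take $M(y)\defeq0$. Otherwise, write $y_0=\ssup{u_k}$. Since $u_k\wedge y_1<y_0$, the induction hypothesis provides
\[
m_k\defeq M(u_k\wedge y_1,\;y_2,\;y_3,\;\ldots).
\]
Thus $z\leq m_k$ holds exactly if $z\leq u_k$ and $\forall n.\,z\leq y_{n+1}+\omega\cdot n$. In particular, $(m_k)$ is weakly increasing. Put $M(y)\defeq\ssup{m_k}$. Then
\begin{align*}
z<M(y)
&\;\iff\;(\exists k.\,z\leq u_k)\times(\forall n.\,z\leq y_{n+1}+\omega\cdot n)\\
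&\;\iff\;(z<y_0)\times(\forall n.\,z<y_{n+1}+\omega\cdot(n+1))\\
&\;\iff\;\forall n.\,z<y_n+\omega\cdot n.
\end{align*}
Lemma~\ref{lem:Z}(iv) turns this into the required statement about $\leq$.
\end{proof}

\subsection{Local Decidability and Local Joins}

For $\lambda:\Z$, the equation $x=\lambda+n$ holds exactly if $\dn x=\lambda$ and the finite part of $x$ is $n$. The second condition is decidable. Hence $\lambda+n$ is isolated, or stable, in $\Brw$ if and only if $\lambda$ is so in $\Z$.

\begin{theorem}\label{thm:isolated}
A Brouwer tree $a$ is isolated if and only if $a<\omega$, or both $a<\omega\cdot2$ and \WLPO{} hold, or \LPO{} holds.
\end{theorem}
\begin{proof}
Let $\lambda\defeq\dn a$. If $a<\omega\cdot2$, then $\lambda$ is $0$ or $\omega$, so sufficiency follows from (B6). Conversely, let $\lambda$ be isolated. We can decide $\lambda\vee(\omega\cdot2)=\lambda$, which is equivalent to $\omega<\lambda$. If it holds, \eqref{eq:test} gives \LPO. If not, $\lambda$ is $0$ or $\omega$ by \eqref{eq:negative}, and in the second case (B6) gives \WLPO.
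\end{proof}

\begin{lemma}\label{lem:join-decides}
Let $x,y:\Z$ and $n\geq1$. If $x\sqcup(y+n)$ exists, then $y<x$ or $x\leq y$.
\end{lemma}
\begin{proof}
Call the join $j$. We have $j\leq(x\vee y)+n$ and $j\leq x\vee y^+$. If $j$ is not a successor, the first bound gives $y<j\leq x\vee y$, so $y<x$ by Lemma~\ref{lem:lattice}. If $j$ is a successor, the second gives $x\leq\dn j<j\leq x\vee y^+$. By the same lemma, $x<y^+$, that is, $x\leq y$.
\end{proof}

\begin{theorem}\label{thm:joins}
Let $a:\Brw$. The join $x\sqcup a$ exists for all $x$ if and only if $a\leq\omega$ or \LPO{} holds.
\end{theorem}
\begin{proof}
Sufficiency follows from (B6). For necessity, write $a=\lambda+n$ with $\lambda:\Z$. We may assume $\lambda\neq0$.

Suppose $n\geq1$. Given $s$, apply Lemma~\ref{lem:join-decides} to $x\defeq\jmp{0}{\lambda}$ and $a$. If $\lambda<x$, then $E(s)$ by \eqref{eq:jump}. If $x\leq\lambda$, then $\neg E(s)$, since $E(s)$ implies $x=\lambda^+$.

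Suppose $n=0$. The lemma for $\lambda$ and $\omega+1$ gives $\lambda\leq\omega$ or $\omega<\lambda$. In the second case, apply it again to $\lambda$ and $\lambda[s]+1$. By \eqref{eq:test}, the alternative $\lambda[s]<\lambda$ refutes $E(s)$, and the alternative $\lambda\leq\lambda[s]$ proves it.
\end{proof}

\subsection{Local Stability}

For $x,\lambda:\Z$, we have $x\leq\lambda\iff x\vee\lambda=\lambda$ and $\lambda\leq x\iff x\wedge\lambda=\lambda$. Together with antisymmetry, this shows:
\begin{equation}\label{eq:stable}
\text{$\lambda$ is stable}\;\iff\;\text{$x\leq\lambda$ and $\lambda\leq x$ are stable for all $x:\Z$.}
\end{equation}
We extract information from a stable $\lambda$ by placing it between two ordinals built from a binary sequence.

\begin{lemma}\label{lem:squeeze}
Let $\lambda:\Z$ be stable with $\omega\cdot2\leq\lambda$. Let $s$ be a binary sequence such that $\omega\cdot(i+2)\leq\lambda$ whenever $s$ fires at $i$. Then $E(s)$ is decidable.
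\end{lemma}
\begin{proof}
Let $w_k$ be $\omega\cdot i$ if $s$ fires at $i<k$, and $0$ if it does not fire before $k$. Then $w\defeq\ssup{w_k}$ is $\omega\cdot(i+1)$ if $s$ fires at $i$, and $\omega$ if $\neg E(s)$. In both cases $w^+\leq\lambda$. By \eqref{eq:stable}, we obtain $w<\lambda$.

Let $y_n$ be $0$ if $s_n=\btt$, and $\lambda$ otherwise, and put $T\defeq M(y)$. Then $T\leq\lambda$, with equality if $\neg E(s)$. Moreover, $s_i=\btt$ implies $T\leq\omega\cdot i$. The element $d\defeq\jmp{T}{\lambda}$ equals $\lambda^+$ both if $E(s)$ and if $\neg E(s)$. By \eqref{eq:stable}, we obtain $\lambda\leq d$.

Now $w<d$, so \eqref{eq:jump} gives $E(s)$ or $w\leq T$. In the second case, $s$ cannot fire at any $i$, since that would give $\omega\cdot(i+1)=w\leq T\leq\omega\cdot i$.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $a:\Brw$ and $k,n:\N$.
\begin{enumerate}[(i)]
\item If $\omega^2\leq a$, then $a$ is stable if and only if \LPO{} holds.
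\item The tree $\omega\cdot k+n$ is stable if and only if all $(\omega\cdot k)$-decidable propositions are stable.
\item For $k=2$, the conditions in (ii) are equivalent to \MP. Under countable choice, this is true for every $k\geq2$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) If $a$ is stable, Lemma~\ref{lem:squeeze} applies to $\dn a$ and every $s$. The converse follows from (B6).

(ii) By \eqref{eq:negative}, $x\leq\omega\cdot k$ is stable for every $x:\Z$. The claim follows from \eqref{eq:stable}, since $\omega\cdot k\leq x\iff\omega\cdot k\leq\dn x$ for $x:\Brw$.

(iii) For $k\geq2$, stability implies \MP{} by \eqref{eq:test}, as was known from \cite[Thm~51]{KNX}. Conversely, we have
\[
\omega\cdot(k+1)\leq\ssup{x_l}\;\iff\;\exists l.\;\omega\cdot k\leq x_l.
\]
Since $\omega\leq x_l$ is decidable, $\omega\cdot2\leq x$ is \emph{semidecidable}: there exists $s$ such that it is equivalent to $E(s)$. Under countable choice, semidecidable propositions are closed under countable joins, so $\omega\cdot k\leq x$ is semidecidable for all $k$ by induction. Under \MP, semidecidable propositions are stable.
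\end{proof}

A Brouwer tree need not lie recognisably in one of these ranges. However, a stable tree above $\omega\cdot2$ always does.

\begin{theorem}\label{thm:stable-all}
Assume countable choice. A Brouwer tree $a$ is stable if and only if
\begin{equation}\label{eq:criterion}
\neg\neg(\omega\cdot2\leq a)\;\to\;\bigl(\LPO\ \text{ or }\ (\MP\times\exists k,n.\;a=\omega\cdot k+n)\bigr).
\end{equation}
\end{theorem}
\begin{proof}
Put $\lambda\defeq\dn a$. Suppose that $\lambda$ is stable and $\neg\neg(\omega\cdot2\leq\lambda)$. Then $\omega\cdot2\leq\lambda$ by \eqref{eq:stable}, and \MP{} holds by \eqref{eq:test}.

We show by induction that $J_j\defeq(\omega\cdot(j+2)\leq\lambda)$ is decidable for all $j$. We know $J_0$, and $\neg J_j$ implies $\neg J_{j+1}$. So assume $J_j$. As in the previous proof, there is $s$ with $E(s)\iff J_{j+1}$. Consider
\[
c\defeq\jmp{\omega\cdot j}{\omega\cdot(j+1)},
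\qquad
d\defeq\jmp{\omega\cdot(j+1)}{\lambda}.
\]
If $E(s)$, then $c^+=\omega\cdot(j+3)\leq\lambda$ and $d=\lambda^+$. If $\neg E(s)$, then \eqref{eq:negative} gives $c^+=\omega\cdot(j+2)=\lambda=d$. By \eqref{eq:stable}, we conclude $c<\lambda\leq d$. Now \eqref{eq:jump} gives $E(s)$ or $c<\omega\cdot(j+2)$, and the latter refutes $E(s)$. This decides $J_{j+1}$.

Define a binary sequence by $t_i=\btt\iff\neg J_{i+1}$. If $t$ fires at $i$, then $J_i$ holds, so Lemma~\ref{lem:squeeze} decides $E(t)$. If $t$ fires at $i$, then $\lambda=\omega\cdot(i+2)$ by \eqref{eq:negative}. If it never fires, then $\omega^2\leq\lambda$, and \LPO{} follows from Theorem~\ref{thm:stable}(i).

Conversely, assume \eqref{eq:criterion}. By (B6) and Theorem~\ref{thm:stable}(iii), $\neg\neg(\omega<\lambda)$ implies that $\lambda$ is stable. Since $0$ is stable, we may assume $\lambda\neq0$. Let $x:\Z$ with $\neg\neg(x=\lambda)$, so that $x\neq0$ as well. It suffices to prove $z<x\iff z<\lambda$ for $z:\Z$. For $z=0$, both sides hold. For $z\geq\omega$, either side implies $\neg\neg(\omega<\lambda)$, hence $x=\lambda$, and hence the other side.
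\end{proof}

\begin{remark}
There is a reason for the use of choice at $k\geq3$. Countable joins of semidecidable propositions are $(\omega\cdot3)$-decidable \cite[\S7]{JKMN}, and in topos logic their stability does not follow from \MP.

To see this, take a space $X$ with points $p$, $c_n$ and $l_{n,i}$ for $n,i\in\N$, and write $Y_n=\{c_n\}\cup\{l_{n,i}\mid i\in\N\}$. Declare $V$ open if two conditions hold: $c_n\in V$ implies $Y_n\subseteq V$; and $p\in V$ implies that $V$ contains almost all $c_n$ and, for each $n$, almost all $l_{n,i}$. Each $Y_n$ is open and connected, and has $p$ in its closure. Hence, in any open subspace, a non-empty intersection of clopen sets contains an isolated point $l_{n,i}$. A dense union of clopen sets is therefore the whole subspace, which gives \MP{} in sheaves on $X$.

Each $Y_n$ is semidecidable, since on both members of the open cover $\{Y_n,\,X\setminus\{c_n\}\}$ it is a countable union of clopen sets. But $\bigcup_nY_n$ is dense and omits $p$, so it is not stable.
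\end{remark}

\section{Reductions Between Comparison Problems}\label{sec:reductions}

Given $\alpha\leq\beta$ and $x$, we look for $y$ such that $\alpha\leq x\iff\beta\leq y$. To make an induction on $\alpha$ work, we ask for more: $y$ should not even reach $\alpha$ unless $x$ does.

\subsection{Switches}

\begin{definition}
For $\alpha,\beta:\Z$, a \emph{switch from $\alpha$ to $\beta$} is a $\leq$-monotone function $F:\Z\to\Z$ such that, for all $x$,
\[
\alpha\leq x\to\beta\leq F(x)
\qquad\text{and}\qquad
\alpha\leq F(x)\to\alpha\leq x.
\]
\end{definition}

\begin{definition}
The type $\Pres(a)$ of \emph{presentations} of $a:\Brw$ is the inductive family with constructors
\[
\Pres(0),\qquad\Pres(a)\to\Pres(a+1),\qquad(\forall n.\,\Pres(f_n))\to\Pres(\blim\,f).
\]
We call $a$ \emph{presentable} if there exists a presentation of it.
\end{definition}

A presentation is thus a hereditary choice of fundamental sequences. Under countable choice, every Brouwer tree is presentable, by induction. Note also that $\omega\cdot a$ always lies in $\Z$.

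\begin{lemma}\label{lem:switch}
From a presentation of $a$ and any $\beta:\Z$, one can construct a switch from $\omega\cdot a$ to $\beta$.
\end{lemma}
\begin{proof}
We use induction on the presentation. For zero, take the function that is constantly $\beta$.

For a successor, let $F$ be a switch from $\alpha$ to $\beta$. We need one from $\alpha^+$ to $\beta$. For each $x:\Z$, there is $G(x):\Z$ such that, with $z$ and $x'$ ranging over $\Z$,
\begin{equation}\label{eq:lift}
z<G(x)\;\iff\;\exists x'<x.\;z\leq F(x').
\end{equation}
Indeed, such an element is unique by Lemma~\ref{lem:Z}(iv), so we may distinguish cases. For $x=0$, take $0$. For $x=\ssup{x_k}$, take $\ssup{F(x_k)}$, which works because $F$ is monotone. The function $G$ is monotone by \eqref{eq:lift} and Lemma~\ref{lem:Z}(iv).

If $\alpha^+\leq x$, then $\alpha<x$ and $\beta\leq F(\alpha)$, so $\beta<G(x)$. If $\alpha^+\leq G(x)$, there is $x'<x$ with $\alpha\leq F(x')$. Then $\alpha\leq x'<x$, so $\alpha^+\leq x$.

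For a limit $a=\blim\,f$, put $\alpha_n\defeq\omega\cdot f_n$ and $\alpha\defeq\omega\cdot a$, so that $\alpha$ is the supremum of the $\alpha_n$. Since $f_n+n\leq a$, we have
\begin{equation}\label{eq:room}
\alpha_n+\omega\cdot n\leq\alpha.
\end{equation}
The induction hypothesis gives a sequence of switches $F_n$ from $\alpha_n$ to $\beta$. Define
\[
G(x)\defeq M(F_0(x),F_1(x),F_2(x),\ldots).
\]
This is monotone by the universal property of $M$. If $\alpha\leq x$, then $\beta\leq F_n(x)$ for all $n$, and so $\beta\leq G(x)$. If $\alpha\leq G(x)$, then \eqref{eq:room} gives
\[
\alpha_n+\omega\cdot n\leq F_n(x)+\omega\cdot n
\]
for every $n$. Applying Lemma~\ref{lem:Z}(v) $n$ times, we get $\alpha_n\leq F_n(x)$, and hence $\alpha_n\leq x$. As $n$ was arbitrary, $\alpha\leq x$.
\end{proof}

\subsection{The Hierarchy of Ordinal Decidability}

\begin{theorem}\label{thm:upward}
Let $\alpha=\omega\cdot a+k$ with $a$ presentable and $k:\N$, and let $\beta$ be any Brouwer tree with $\alpha\leq\beta$. Then there exists $H:\Brw\to\Brw$ such that
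\[
\alpha\leq x\;\iff\;\beta\leq H(x)\qquad\text{for all $x:\Brw$.}
\]
In particular, every $\alpha$-decidable proposition is $\beta$-decidable.
\end{theorem}
\begin{proof}
Put $\lambda\defeq\omega\cdot a$ and $\gamma\defeq(\dn\beta)^+$, so that $\beta\leq\gamma$.

If $k=0$, take a switch $F$ from $\lambda$ to $\gamma$, and put $H(x)\defeq F(\dn x)$. Then $\alpha\leq x$ implies $\gamma\leq H(x)$. Conversely, $\beta\leq H(x)$ implies $\alpha\leq H(x)$, and so $\alpha\leq\dn x\leq x$.

If $k\geq1$, we round to non-successors as in \cite[\S4]{JKMN}. For $x=\mu+n$ with $\mu:\Z$, let $\hat x$ be $\mu^+$ if $n\geq k$, and $\mu$ otherwise. Cancelling successors shows that $\lambda+k\leq x$ is equivalent to $\lambda\leq\mu$ in the first case, and to $\lambda<\mu$ in the second. In both cases,
\[
\alpha\leq x\;\iff\;\lambda^+\leq\hat x.
\]
Take a switch $F$ from $\lambda^+=\omega\cdot(a+1)$ to $\gamma$, and put $H(x)\defeq F(\hat x)$. Again, $\alpha\leq x$ implies $\gamma\leq H(x)$. If $\beta\leq H(x)$, then $\lambda<H(x)$. As $H(x)$ lies in $\Z$, we get $\lambda^+\leq H(x)$, hence $\lambda^+\leq\hat x$ and $\alpha\leq x$.
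\end{proof}

Let $\CtoB:\Cnf\to\Brw$ be the embedding of Cantor normal forms below $\varepsilon_0$, given by $0\mapsto0$ and $\omega^b+c\mapsto\omega^{\CtoB(b)}+\CtoB(c)$. The case of the next corollary in which $\beta$ is also a Cantor normal form is \cite[Conj~11]{JKMN}.

\begin{corollary}\label{cor:conjecture}
Let $\alpha$ be in the image of $\CtoB$, and let $\beta:\Brw$ satisfy $\alpha\leq\beta$. Then every $\alpha$-decidable proposition is $\beta$-decidable.
\end{corollary}
\begin{proof}
Presentations of $a$ and $b$ give one of $a+b$, by induction on the second. A presentation of $b$ gives one of $\omega^b$, also by induction: at a successor, $\omega^{b+1}$ is the limit of the finite sums $\omega^b\cdot n$, and at a limit, $\omega^{\blim f}$ is the limit of the $\omega^{f_n}$. Hence every value of $\CtoB$ is presentable.

By Euclidean division in $\Cnf$ \cite[Lem~24]{KNX}, every Cantor normal form is $\omega\cdot q+r$ with $r<\omega$. The map $\CtoB$ preserves $<$, addition, multiplication and $\omega$ \cite[Thms~65 and~67]{KNX}. Thus $\alpha=\omega\cdot\CtoB(q)+k$ with $k$ finite, and Theorem~\ref{thm:upward} applies.
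\end{proof}

Although $\beta$ is arbitrary, the restriction on $\alpha$ cannot simply be dropped.

\begin{theorem}\label{thm:unrestricted}
Assume \MP. Then \LPO{} is equivalent to the statement that, for all Brouwer trees $\alpha\leq\beta$, every $\alpha$-decidable proposition is $\beta$-decidable. The instances with $\beta=\omega\cdot2$ already imply \LPO.
\end{theorem}
\begin{proof}
Under \LPO, we can decide $\alpha\leq x$. If it holds, it is equivalent to $\beta\leq\beta$. If not, then $\alpha$ and $\beta$ are non-zero, and it is equivalent to $\beta\leq0$.

Conversely, given $s$, let $\alpha\defeq\jmp{0}{\omega}$. Then $\alpha\leq\omega\cdot2$, and $\alpha\leq\omega$ is equivalent to $\neg E(s)$. By assumption, $\neg E(s)$ is $(\omega\cdot2)$-decidable. As in the proof of Theorem~\ref{thm:stable}, it is therefore equivalent to $E(t)$ for some $t$. The pointwise disjunction of $s$ and $t$ cannot be constantly $\bff$. By \MP, we get $E(s)$ or $E(t)$, which decides $E(s)$.
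\end{proof}

\section{Conclusions and Future Directions}

Brouwer trees have decidable equality as soon as any well-founded limit structure does, so in this respect no other implementation improves on them. Asking only for stable equality of Brouwer trees lowers the cost from \LPO{} to \MP{} at $\omega\cdot2$, but makes no difference from $\omega^2$ onwards. The classes of $\alpha$-decidable propositions form an increasing hierarchy along the Cantor normal forms and, under countable choice, along all trees of the form $\omega\cdot a+k$.

Two questions are not settled here. The first is whether presentability can be removed from Theorem~\ref{thm:upward} without choice. It is used only to obtain a sequence of switches in the limit case. The second is the exact strength of the existence of a well-founded limit structure with stable equality, when limits are not required to be cofinal. By Theorems~\ref{thm:wf-mp} and~\ref{thm:main}, it lies between \MP{} and \LPO.

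\end{document}
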